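\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{propdef}[proposition]{Proposition-Definition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fib}{\mathcal{F}ib}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\newcommand{\dict}{\;\underset{\Phi_I}{\overset{\Phi_R}{\rightleftarrows}}\;}
\newcommand{\stars}[1]{\begin{center}\textbf{#1}\end{center}}

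\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF PENACCHIO'S DICTIONARY\\
BETWEEN MIXED HODGE STRUCTURES AND\\[2pt]
BUNDLES ON THE PROJECTIVE PLANE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Penacchio showed that the Rees construction identifies vector spaces carrying
three opposed filtrations, and hence mixed Hodge structures, with the
torus-equivariant vector bundles on $\PP^2$ that are semistable of slope zero on
one coordinate line. We give a short self-contained proof of his theorem,
including its statements about arbitrary and split triples of filtrations,
strict morphisms and real structures.

The correspondence is read from one formula for the sections of an equivariant
bundle. The rigidity of morphisms, which contains Deligne's strictness theorem,
comes from dividing a single section by the equation of the line. We use no
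splitting theorem for bundles, no reflexive sheaves, no Chern character and no
semicontinuity theorem.

\medskip
\noindent{\bf Keywords}: opposed filtrations, Rees construction, toric vector bundles.\\
{\bf MSC-class}: 14C30, 14M25.

\tableofcontents

\section{Introduction}

A mixed Hodge structure consists of three filtrations of a vector space in a
special relative position: they are \emph{opposed} in the sense of Deligne
\cite{Del}. A filtration becomes a geometric object when it is used to prescribe
orders of poles along a divisor, and this is the Rees construction. Simpson
\cite{Sim} applies it to two filtrations and two points of $\PP^1$, where purity
becomes semistability. Penacchio \cite{Pen1,Pen2} applies it to three
filtrations and the three coordinate lines of $\PP^2$. The resulting bundles are
among the toric bundles classified by Klyachko \cite{Kly}. Penacchio's main
theorem says which of them come from opposed filtrations, and which maps between
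them come from strict morphisms.

The proof in \cite{Pen1} passes through equivalences on the affine line and the
affine plane, and takes the degree of the Rees bundle from a computation of its
Chern character on a blow-up. The shortest route that we know in the later
literature has four parts. The first is Klyachko's classification, whose proof,
in Payne's simplified account \cite[\S2]{Pay}, splits every equivariant bundle
on every affine chart. The second is Stelzig's description of cokernels
\cite[\S2.2]{Ste}. The third combines Penacchio's formula for the restriction to
a line with the theory of Rees bundles on $\PP^1$, as in \cite[\S1.3]{Kap}. The
fourth is Kapranov's argument for the rank of a morphism
\cite[Lemma 1.3.10]{Kap}: triviality is an open condition in families of bundles
on $\PP^1$, the torus spreads it to every line that misses $(1:0:0)$, and
points are joined by chains of such lines.

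Our aim is a complete proof that needs less. We keep the second part, which
takes a few lines, and replace the other three.

\stars{*}

The text has two parts. Section~\ref{sec:main} proves the dictionary for
trifiltered spaces, over an algebraically closed field of any characteristic,
and then its real form. Section~\ref{sec:hodge} restates it for mixed Hodge
structures.

\stars{**}

$\bullet$ Here is the result of the first part. Let $\T$ be the torus of
$\PP^2$ and let $D_0,D_1,D_2$ be the coordinate lines. The line $D_0$ is called
$\PP^1_0$ in \cite{Pen1}.

\begin{theoremintro}[Penacchio; Theorem~\ref{th:main} below]
The Rees construction is an equivalence between trifiltered vector spaces and
$\T$-equivariant vector bundles on $\PP^2$. Under this equivalence:
\begin{itemize}
\item a morphism is strict exactly when the cokernel of the corresponding map of
bundles is locally free outside the three fixed points;
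\item split triples correspond to sums of line bundles;
\item opposed triples correspond to bundles that are $D_0$-semistable of slope
$0$. Between such objects every morphism is strict, and every cokernel is
locally free outside $(1:0:0)$.
\end{itemize}
\end{theoremintro}

The proof is short for three reasons.

First, to recover the filtrations from a bundle we do not split the bundle. We
measure the orders of its invariant sections along the three lines. This gives
formula \eqref{eq:rees} for all its sections at once
(Proposition~\ref{pr:inverse}).

Second, the formula shows that the restriction to $D_0$ does not change when the
space is replaced by its graded space for the first filtration. The graded space
is a sum of one-dimensional spaces, so the splitting type on $D_0$ can be
written down (Proposition~\ref{pr:line}). This settles the slope and both
directions of the semistability criterion together.

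Third, no line other than $D_0$ is needed for the morphisms. The minors of
largest nonvanishing size form one section of a bundle that is trivial on $D_0$.
Dividing by the equation of $D_0$ shows that this section has no zero on $D_0$
(Proposition~\ref{pr:rank}). Deligne's strictness theorem is a consequence.

\medskip
$\bullet$ In the second part the first filtration is the weight filtration and
the other two are the Hodge filtration and its conjugate. Theorems~\ref{th:main},
\ref{th:real} and~\ref{th:hodge} below are Th\'eor\`emes 2, 3 and 6 of
\cite{Pen1}, numbered as in its introduction. The wording of Th\'eor\`eme 2
needs two small corrections concerning morphisms, which are explained in
Remark~\ref{rk:wording}.

\stars{***}

\noindent{\bf Credits.} The theorems are Penacchio's, and the equivalence
without conditions on objects or morphisms is Klyachko's theorem for $\PP^2$.
Lemma~\ref{le:basis} is classical, and its use to produce frames is noted in
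\cite{Pen1}. Decomposing sections into weights and testing them in codimension
one is the idea behind the description of toric reflexive sheaves by Klyachko
and Perling \cite[Theorem 5.19]{Per}. Proposition~\ref{pr:line} is an explicit
form of a formula stated without proof in \cite{Pen1}.
Proposition~\ref{pr:strict} is the one-filtration case of the computation in
\cite{Ste}. The statement of Proposition~\ref{pr:rank} is in \cite{Kap}. Our
proof of it joins two familiar devices: passing to an exterior power to study
the rank (see for instance \cite[\S3]{Bis}), and the absence of sections in
negative twists of a bundle trivial on a line \cite[Chapter 2]{Nak}. None of
these results is assumed below.

\section{The bundle on $\PP^2$ attached to three filtrations}\label{sec:main}

\subsection{Filtrations and adapted bases}

The field $k$ is algebraically closed and vector spaces have finite dimension.
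Filtrations are decreasing and indexed by $\ZZ$, with $F^p=V$ for $p\ll0$ and
$F^p=0$ for $p\gg0$. Subspaces and quotients carry the induced filtrations, and
$\Gr_F^pV=F^p/F^{p+1}$. The \emph{$F$-degree} of a vector $v\ne0$ is the largest
$p$ with $v\in F^p$. A basis is \emph{adapted} to $F$ if each $F^p$ is spanned
by a part of it. A single filtration has an adapted basis, obtained by
successive completion.

\begin{definition}
A \emph{trifiltered space} is a space $V$ with three filtrations $F_0,F_1,F_2$.
A \emph{morphism} $f:V\to V'$ is a linear map with $f(F_i^p)\subset F_i'^{\,p}$
for all $i,p$. It is \emph{strict for $F_i$} if $f(F_i^p)=f(V)\cap F_i'^{\,p}$
for all $p$, and \emph{strict} if this holds for $i=0,1,2$. The space $V$ is
\emph{split} if some basis is adapted to all three filtrations. It is
\emph{opposed} if the numbers
\[
\delta(n,p,q)=\dim\Gr_{F_1}^p\Gr_{F_2}^q\Gr_{F_0}^nV
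\]
vanish whenever $n+p+q\neq0$.
\end{definition}

\begin{lemma}\label{le:basis}
Any two filtrations $F,G$ of $V$ have a common adapted basis.
\end{lemma}

\begin{proof}
In each $\Gr_F^pV$ choose a basis adapted to the filtration induced by $G$. Lift
each of its vectors, of $G$-degree $q$ say, to $F^p\cap G^q$. The lifts form a
basis of $V$ adapted to $F$. The lifts of the vectors of $G$-degree at least $q$
lie in $G^q$, and their number is
$\sum_p\dim\,(F^p\cap G^q)/(F^{p+1}\cap G^q)=\dim G^q$. So they span $G^q$.
\end{proof}

\subsection{The Rees bundle}

Let $u_0,u_1,u_2$ be the coordinates of $\PP^2$, let $D_i$ be the line $u_i=0$,
and let $P=(1:0:0)$. The torus $\T=\mathbf{G}_m^3/\mathbf{G}_m$ acts by scaling
the coordinates, and we identify it with the orbit of $(1:1:1)$. Its characters
are the monomials $u^m=u_0^{m_0}u_1^{m_1}u_2^{m_2}$ with $m$ in
\[
M=\{m\in\ZZ^3: m_0+m_1+m_2=0\}.
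\]
A \emph{$\T$-bundle} is a vector bundle on $\PP^2$ with a fibrewise linear
algebraic action of $\T$ covering the action on $\PP^2$. A morphism of
$\T$-bundles is any equivariant morphism of their sheaves of sections.

For $J\subsetneq\{0,1,2\}$ put
\[
X_J=\PP^2\setminus\bigcup_{l\notin J}D_l .
\]
This is a $\T$-stable affine open set, which meets $D_i$ exactly when $i\in J$.
Its ring $\cO(X_J)$ is spanned by the characters $u^m$ with $m_i\ge0$ for all
$i\in J$. We have $X_\emptyset=\T$ and $X_J\cap X_K=X_{J\cap K}$. The sets
$X_{01},X_{02},X_{12}$ are the three standard affine planes, and $X_0,X_1,X_2$
cover the complement of the three fixed points.

\begin{propdef}\label{pr:rees}
Let $V$ be a trifiltered space. The trivial bundle $\T\times V$, with the action
$t(x,v)=(tx,v)$, extends to a $\T$-bundle $\xi(V)$ on $\PP^2$ whose sections,
viewed inside $\cO(\T)\otimes V$, are
\begin{equation}\label{eq:rees}
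\Gamma(X_J,\xi(V))=\bigoplus_{m\in M}u^{-m}\bigcap_{i\in J}F_i^{m_i}.
\end{equation}
(An empty intersection is $V$.) We call $\xi(V)$ the \emph{Rees bundle} of $V$.
\end{propdef}

\begin{proof}
The set $J$ has at most two elements, so Lemma~\ref{le:basis} gives a basis
adapted to the $F_i$ with $i\in J$. For each basis vector $e$ choose
$a(e)\in M$ such that $a(e)_i$ is the $F_i$-degree of $e$ for $i\in J$. Then
$\bigcap_{i\in J}F_i^{m_i}$ is spanned by the $e$ for which
$u^{a(e)-m}\in\cO(X_J)$. Hence the right side of \eqref{eq:rees} is the free
$\cO(X_J)$-module with basis $u^{-a(e)}e$. The same frame serves for every
subset of $J$. So these free sheaves of $V$-valued rational functions agree on
the overlaps $X_{J\cap K}$ and form a vector bundle. The action extends because
it multiplies each $u^{-a(e)}e$ by a character.
\end{proof}

On the three standard planes, \eqref{eq:rees} is the Rees module of two
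filtrations, so $\xi(V)$ is the bundle of \cite{Pen1}. A morphism $f$ induces
the morphism $\xi(f):u^{-m}v\mapsto u^{-m}f(v)$. We write $\Phi_R$ for the
functor $\xi$. It commutes with direct sums.

\begin{example}
Let $V$ be spanned by one vector, of degrees $n,p,q$ for $F_0,F_1,F_2$. Formula
\eqref{eq:rees} allows poles of orders at most $n,p,q$ along $D_0,D_1,D_2$. Thus
$\xi(V)=\cO(nD_0+pD_1+qD_2)$, a line bundle of degree $n+p+q$.
\end{example}

\subsection{The inverse construction}

The order $\ord_D(s)$ of a rational section $s$ of a vector bundle along a prime
divisor $D$ is the least order of its coordinates in a frame at the generic
point of $D$. We use the following standard fact
\cite[Proposition II.6.3A]{Har}, applied to these coordinates.
\begin{quote}
(E)\quad On a smooth variety, a rational section of a vector bundle is regular
if its order along every prime divisor is nonnegative.
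\end{quote}

Let $E$ be a $\T$-bundle and let $V$ be its fibre at $(1:1:1)$. The map
$(t,v)\mapsto t\cdot v$ identifies $\T\times V$ equivariantly with $E|_\T$. In
this way each $v\in V$ is a rational section of $E$, and we put
\[
F_i^p=\{v\in V:\ \ord_{D_i}(v)\ge p\}.
\]
These subspaces decrease with $p$, their union is $V$ and their intersection is
$0$. As $V$ has finite dimension, they form a filtration. Set
$\Phi_I(E)=(V,F_0,F_1,F_2)$.

\begin{proposition}\label{pr:inverse}
The identification over $\T$ extends to an isomorphism of $\T$-bundles
$\xi(\Phi_I(E))\cong E$. The functor $\Phi_R$ is fully faithful. It is therefore
an equivalence, with quasi-inverse $\Phi_I$.
\end{proposition}

\begin{proof}
The space $\Gamma(X_J,E)$ is a $\T$-stable subspace of
$\Gamma(\T,E)=\bigoplus_mu^{-m}V$, and $\T$ acts on the summands by distinct
characters. So it is spanned by the sections $u^{-m}v$ that it contains. A
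section $u^{-m}v$ is regular on $\T$ and has order $\ord_{D_i}(v)-m_i$ along
$D_i$. By (E), it is regular on $X_J$ exactly when $v\in F_i^{m_i}$ for all
$i\in J$. Thus the sections of $E$ are given by \eqref{eq:rees}.

An equivariant bundle map $\T\times V\to\T\times V'$ has the form
$(t,v)\mapsto(t,f(v))$ for a unique linear map $f$. It extends to a morphism
$\xi(V)\to\xi(V')$, necessarily unique and equivariant, exactly when it respects
the modules \eqref{eq:rees}. This means that $f$ respects the three filtrations.
\end{proof}

\subsection{Restriction to a coordinate line}

\begin{proposition}\label{pr:line}
For every trifiltered space $V$,
\[
\xi(V)|_{D_0}\;\cong\;\bigoplus_{n,p,q}\cO_{D_0}(n+p+q)^{\oplus\delta(n,p,q)}.
\]
\end{proposition}

\begin{proof}
The line $D_0$ lies in $X_{01}\cup X_{02}$, and $X_{01}\cap X_{02}=X_0$. On each
of these three sets $X_J$ it has the equation $u_0/u_l$, with $l\notin J$.
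Multiplying the module \eqref{eq:rees} by $u_0/u_l$ replaces $F_0^{m_0}$ by
$F_0^{m_0+1}$. Passing to the quotient, we find that the sections of
$\xi(V)|_{D_0}$ over $X_{0j}$ $(j=1,2)$ and over $X_0$ are, respectively,
\[
\bigoplus_{m\in M}u^{-m}F_j^{m_j}\Gr_{F_0}^{m_0}V
\quad\subset\quad
\bigoplus_{m\in M}u^{-m}\Gr_{F_0}^{m_0}V .
\]
These modules and inclusions do not change if $V$ is replaced by the trifiltered
space $G=\bigoplus_n\Gr_{F_0}^nV$. Hence $\xi(V)|_{D_0}\cong\xi(G)|_{D_0}$.

Apply Lemma~\ref{le:basis} to $F_1$ and $F_2$ on each $\Gr_{F_0}^nV$. It
decomposes $G$ into one-dimensional trifiltered spaces, of which $\delta(n,p,q)$
have degrees $n,p,q$. The example above gives the result.
\end{proof}

\subsection{Cokernels and strict morphisms}

\begin{proposition}\label{pr:strict}
Let $f:V\to V'$ be a morphism and let $Q$ be the sheaf $\coker\xi(f)$. Then $f$
is strict for $F_i$ if and only if $Q$ is locally free on $X_i$. In that case
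the natural map $Q\to\xi(\coker f)$ is an isomorphism on $X_i$.
\end{proposition}

\begin{proof}
Since $X_i$ and $\T$ are affine, \eqref{eq:rees} shows that the restriction map
$\Gamma(X_i,Q)\to\Gamma(\T,Q)$ is
\[
\bigoplus_{m\in M}u^{-m}\,F_i'^{\,m_i}/f(F_i^{m_i})
\longrightarrow
\bigoplus_{m\in M}u^{-m}\,V'/f(V).
\]
This map is injective exactly when $f$ is strict for $F_i$, and its image is
$\Gamma(X_i,\xi(\coker f))$. If $Q$ is locally free on $X_i$, the map is
injective because $\T$ is dense. If the map is injective, it identifies
$Q|_{X_i}$ with the vector bundle $\xi(\coker f)|_{X_i}$.
\end{proof}

\subsection{$D_0$-semistability and the rank of morphisms}

The slope of a nonzero bundle on a line is its degree divided by its rank. The
slope of a bundle on $\PP^2$ is that of its restriction to any line. The zero
bundle is given slope $0$.

\begin{definition}
A bundle $E$ on $\PP^2$ is \emph{$D_0$-semistable} if no nonzero coherent
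subsheaf of $E|_{D_0}$ has larger slope than $E|_{D_0}$.
\end{definition}

\begin{proposition}\label{pr:opp}
For a trifiltered space $V$ the following are equivalent:
\begin{itemize}
\item[(i)] $V$ is opposed;
\item[(ii)] $\xi(V)|_{D_0}$ is a trivial vector bundle;
\item[(iii)] $\xi(V)$ is $D_0$-semistable of slope $0$.
\end{itemize}
\end{proposition}

\begin{proof}
Proposition~\ref{pr:line} gives (i)$\Rightarrow$(ii). If $A$ is a nonzero
subsheaf of a trivial bundle on $D_0$, some maximal minor of the inclusion is a
nonzero map $\det A\to\cO_{D_0}$, so $\deg A\le0$. This gives
(ii)$\Rightarrow$(iii). Under (iii), the degrees $n+p+q$ that occur in
Proposition~\ref{pr:line} are at most $0$ and add up to $0$. So they all vanish,
which is (i).
\end{proof}

\begin{proposition}\label{pr:rank}
Let $\varphi:E\to E'$ be a morphism of $\T$-bundles, and suppose that
$E|_{D_0}$ and $E'|_{D_0}$ are trivial vector bundles. Then $\varphi$ has
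constant rank on $\PP^2\setminus\{P\}$. In particular its cokernel is locally
free there.
\end{proposition}

\begin{proof}
Let $r$ be the largest rank of $\varphi$ on a fibre. Then $s=\Lambda^r\varphi$
is a nonzero section of $N=\mathcal{H}om(\Lambda^rE,\Lambda^rE')$, and its zero
set $Z$ is the set where the rank drops. The bundle $N$ is trivial on $D_0$.

Put $d=\ord_{D_0}(s)\ge0$. Then $s/u_0^d$ is a global section of $N(-d)$, and it
restricts to a nonzero section of a sum of copies of $\cO_{D_0}(-d)$. This
forces $d=0$, and $s|_{D_0}$ is then a nonzero constant. So $Z$ does not meet
$D_0$.

The set $Z$ is closed and $\T$-stable. If it contained a point
$(x_0:x_1:x_2)\ne P$, it would contain $(tx_0:x_1:x_2)$ for all $t\ne0$, and
hence the point $(0:x_1:x_2)$ of $D_0$. So $Z\subset\{P\}$.
\end{proof}

\subsection{Dictionary: trifiltered spaces and vector bundles}

Let $\cC$ be the category of trifiltered spaces, and let $\cC_{split}$ and
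$\cC_{opp}$ be the full subcategories of split and of opposed spaces. Let
$\Fib(\PP^2/\T)$ be the category of $\T$-bundles. The subscript $split$ denotes
the full subcategory of direct sums of $\T$-bundles of rank one. The subscript
$ss,0$ denotes the full subcategory of bundles that are $D_0$-semistable of
slope $0$.

\begin{theorem}\label{th:main}
The functors $\Phi_R$ and $\Phi_I$ give the following equivalences of
categories.
\begin{itemize}
\item For arbitrary triples of filtrations,
\[
\cC\dict\Fib(\PP^2/\T).
\]
A morphism $f$ is strict if and only if the cokernel of $\Phi_R(f)$ is locally
free outside $(1:0:0)$, $(0:1:0)$ and $(0:0:1)$.
\item For split triples,
\[
\cC_{split}\dict\Fib_{split}(\PP^2/\T).
\]
\item For opposed triples,
\[
\cC_{opp}\dict\Fib_{ss,0}(\PP^2/\T).
\]
Here every morphism on the left is strict, and the cokernel of every morphism on
the right is locally free outside $(1:0:0)$.
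\end{itemize}
\end{theorem}

\begin{proof}
$\bullet$ The first equivalence is Proposition~\ref{pr:inverse}. The criterion
for strictness is Proposition~\ref{pr:strict}, since $X_0\cup X_1\cup X_2$ is
the complement of the three points.

$\bullet$ A space is split exactly when it is a direct sum of one-dimensional
objects of $\cC$. The equivalence preserves direct sums and takes dimension to
rank.

$\bullet$ The objects correspond by Proposition~\ref{pr:opp}, and their bundles
are trivial on $D_0$. By Proposition~\ref{pr:rank} all cokernels are locally
free outside $P$. By the first point, all morphisms are then strict.
\end{proof}

This completes the proof. The next two remarks compare the statement with the
printed one.

\begin{remark}\label{rk:wording}
In \cite{Pen1} the conditions on morphisms are part of the definition of the
categories. Theorem~\ref{th:main} gives the bijections between the sets of
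morphisms so restricted, and for opposed triples the restriction is vacuous. For
the first two points, two corrections are needed.

Strict morphisms do not form a category, since they are not closed under
composition. To see this, let $V$ have an adapted basis $e_1,e_2$ of degrees
$(1,0,0)$ and $(0,0,0)$. Both maps $k(e_1+e_2)\to V\to V/ke_2$ are strict. Their
composite corresponds to $\cO\hookrightarrow\cO(D_0)$ and is not strict. This is
why we state an equivalence for all morphisms, together with a criterion for
strictness.

The same composite shows that, for split triples, morphisms must be restricted
on both sides or on neither, whereas \cite{Pen1} restricts them only on the
filtered side. Theorem~\ref{th:main} contains both correct versions.
\end{remark}

\begin{remark}
As in the proof in \cite{Pen1}, we took a split bundle to be a sum of
\emph{equivariant} line bundles. It is enough that the underlying bundle of
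$\xi(V)$ be a sum of line bundles. Indeed, twisting \eqref{eq:rees} and
intersecting over the three planes gives
\[
R:=\bigoplus_{d\in\ZZ}\Gamma(\PP^2,\xi(V)(d))
=\bigoplus_{m\in\ZZ^3}u^{-m}\,(F_0^{m_0}\cap F_1^{m_1}\cap F_2^{m_2}),
\]
and under this hypothesis $R$ is a free $k[u_0,u_1,u_2]$-module of rank
$\dim V$. Choose $\dim V$ elements of the form $u^{-a(e)}e$ whose classes are a
basis of $R/(u_0,u_1,u_2)R$. They generate $R$, by induction on the degree. So
each $F_0^{m_0}\cap F_1^{m_1}\cap F_2^{m_2}$ is spanned by some of the vectors
$e$. These intersections include $V$ and all the $F_i^p$, so the $e$ form a
basis adapted to the three filtrations.
\end{remark}

As in \cite{Pen1}, the dictionary gives a geometric proof of a theorem of
Deligne \cite[Th\'eor\`eme 1.2.10]{Del}.

\begin{corollary}\label{co:abelian}
The category $\cC_{opp}$ is abelian. Its kernels and cokernels are those of
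linear maps, with the induced filtrations.
\end{corollary}

\begin{proof}
Let $f$ be a morphism of $\cC_{opp}$. Outside $P$ the map $\xi(f)$ has constant
rank, so its kernel and cokernel are vector bundles there. Their restrictions to
$D_0$ are the kernel and cokernel of a constant matrix, and are trivial.

The kernel is $\xi(\ker f)$, by \eqref{eq:rees}. The cokernel is isomorphic to
$\xi(\coker f)$ outside the fixed points, by Proposition~\ref{pr:strict}. By
(E), this isomorphism and its inverse extend to $\PP^2\setminus\{P\}$. So
$\ker f$ and $\coker f$ are opposed, by Proposition~\ref{pr:opp}. They have the
universal properties already in $\cC$. Finally, the strictness of $f$ says that
the map from its coimage to its image is an isomorphism.
\end{proof}

\subsection{Real structures}

Now let $k=\CC$. A \emph{real structure} on a trifiltered space is an antilinear
involution $c$ with $c(F_0^p)=F_0^p$ and $c(F_1^p)=F_2^p$ for all $p$. Let
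$\cC_{opp,\RR}$ be the category of opposed spaces with a real structure, the
morphisms being those that commute with $c$.

The involution $\tau(u_0:u_1:u_2)=(\bar u_0:\bar u_2:\bar u_1)$ preserves $\T$
and fixes $(1:1:1)$. Together with $\T$ it generates a group $\T^\tau$ of
transformations of $\PP^2$. A \emph{$\T^\tau$-bundle} is a $\T$-bundle with a
fibrewise antilinear involution $\sigma$ covering $\tau$, which takes regular
sections to regular sections and satisfies
$\sigma(t\cdot y)=\tau(t)\cdot\sigma(y)$. Morphisms must commute with $\sigma$.

\begin{theorem}\label{th:real}
The functors $\Phi_R$ and $\Phi_I$ give an equivalence
\[
\cC_{opp,\RR}\dict\Fib_{ss,0}(\PP^2/\T^\tau).
\]
Every morphism on the left is strict, and the cokernel of every morphism on the
right is locally free outside $(1:0:0)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main} it suffices to compare the additional structures on $V$
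and on $\xi(V)$. Over $\T$, the possible maps $\sigma$ are
$(t,v)\mapsto(\tau(t),c(v))$, where $c$ is any antilinear involution of the
fibre $V$. Such a map acts on sections by
\[
u^{-(m_0,m_1,m_2)}v\longmapsto u^{-(m_0,m_2,m_1)}c(v).
\]
It extends to $\xi(V)$, necessarily in one way, exactly when it takes
$\Gamma(X_J,\xi(V))$ to $\Gamma(\tau X_J,\xi(V))$ for all $J$. Since $\tau$
exchanges the indices $1$ and $2$, formula \eqref{eq:rees} shows that this holds
exactly when $c$ is a real structure. Finally, $\xi(f)$ commutes with $\sigma$
exactly when it does so over $\T$, that is, when $f$ commutes with $c$.
\end{proof}

\section{Bundles on the plane and mixed Hodge structures}\label{sec:hodge}

\subsection{Definitions}

For a finite increasing filtration $W_\bullet$ put $W^n=W_{-n}$. A \emph{complex
mixed Hodge structure} is a complex vector space $H$ with an increasing
filtration $W_\bullet$ and two decreasing filtrations $F,F'$ such that
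$(H,W^\bullet,F,F')$ is opposed. A \emph{real mixed Hodge structure} is one in
which $H=H_\RR\otimes\CC$, the filtration $W_\bullet$ comes from $H_\RR$, and
$F'=\overline F$. Morphisms are the linear maps that respect the filtrations,
and in the real case they must be defined over $\RR$. We write $\mathrm{MHS}_\CC$
and $\mathrm{MHS}_\RR$ for the two categories.

\subsection{Dictionary: Hodge structures and vector bundles}

\begin{theorem}\label{th:hodge}
The Rees construction gives equivalences
\[
\mathrm{MHS}_\RR\dict\Fib_{ss,0}(\PP^2/\T^\tau),
\qquad
\mathrm{MHS}_\CC\dict\Fib_{ss,0}(\PP^2/\T).
\]
Morphisms of mixed Hodge structures are strict, and the cokernels of the
corresponding maps of bundles are locally free outside $(1:0:0)$. Both
categories are abelian.
\end{theorem}

\begin{proof}
By definition $\mathrm{MHS}_\CC$ is $\cC_{opp}$. Taking $H_\RR$ to be the fixed
space of $c$ identifies $\mathrm{MHS}_\RR$ with $\cC_{opp,\RR}$. Apply
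Theorems~\ref{th:main} and~\ref{th:real} and Corollary~\ref{co:abelian}. For the
last assertion in the real case, note that $c$ passes to the kernel and cokernel
of any morphism that commutes with it.
\end{proof}

\begin{center}
{\bf Summary of the dictionary}\\[6pt]
\begin{tabular}{|l||l|}
\hline
Trifiltered spaces & $\T$-bundles on $\PP^2$\\
\hline\hline
underlying space & fibre at $(1:1:1)$\\ \hline
$F_i$-degree of a vector & order of its invariant section along $D_i$\\ \hline
strict morphism & cokernel locally free off the fixed points\\ \hline
split triple & sum of line bundles\\ \hline
opposed triple & trivial on $D_0$\\ \hline
real structure & compatible antilinear lift of $\tau$\\ \hline
\end{tabular}
\end{center}

\end{document}
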